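\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\delpi}{\partial_\pi}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Short Proof of Holomorphic Koszul-Brylinski Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sti\'enon's theorem that the Evens-Lu-Weinstein pairing on the Koszul-Brylinski homology of a compact holomorphic Poisson manifold is nondegenerate.
The proof consists of one integration by parts and the five lemma, applied to classical Serre duality.
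We also recover the description of this homology, and of its pairing, in terms of a complex Lie algebroid.
\end{abstract}

\maketitle

\section{Introduction}

The homology of Poisson manifolds goes back to Koszul~\cite{Koszul} and Brylinski~\cite{Brylinski}.
Evens, Lu \& Weinstein~\cite{ELW} equipped it with a pairing, and Sti\'enon~\cite[Theorem~6.4]{Stienon} proved that this pairing is nondegenerate for every compact \emph{holomorphic} Poisson manifold $(X,\pi)$.
His proof has three stages.
The homology is identified with the cohomology of a complex Lie algebroid, using results of~\cite{LSX} and~\cite{ELW}.
Block's duality theorem for elliptic Lie algebroids~\cite[Theorem~5.2.4]{Block} is then applied.
Last, the resulting pairing is converted into an integral of differential forms, by a computation which is not written out there.
Chen, Sti\'enon \& Xu~\cite{CSX} extended the theorem by the same method, and later papers such as~\cite{CCYY,Chen,Meng} refer to~\cite{Stienon} for it.
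For related dualities, see Chemla~\cite{Chemla} on holomorphic Lie algebroids, and Cavalcanti~\cite{Cavalcanti} and Hitchin~\cite[\S5.3]{Hitchin} on generalized complex manifolds.

The purpose of this note is to show that all three stages can be avoided.
An integration by parts shows that the pairing maps the complex computing the homology to its algebraic dual.
Since the Koszul-Brylinski operator lowers the holomorphic degree of forms, $\pi$ disappears from the quotients of the filtration by that degree, and the five lemma finishes the proof.
No Lie algebroid is needed, and neither is a metric, a topology on forms, or elliptic theory for an operator involving $\pi$.
The only duality theorem we quote is Serre's, for Dolbeault cohomology.
It amounts to the case $\pi=0$, so every proof has to contain it.

Passing from Serre duality to a total complex through a filtration is a standard device.
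The closest uses we know are by Stelzig~\cite[\S2]{Stelzig} for the de Rham complex and by Meng~\cite[\S4.3]{MengTruncated} for its twisted truncations.
The filtration of the Koszul-Brylinski complex was used for other purposes by Chen, Chen, Yang \& Yang~\cite{CCYY} and by Meng~\cite{Meng}, in particular to compare forms with currents.
What we add is the observation that it yields the duality theorem directly.

The proof is contained in Sections~\ref{sec:double} and~\ref{sec:duality}.
Section~\ref{sec:algebroid}, on which it does not depend, recovers the Lie algebroid description of~\cite{Stienon} and checks that our pairing is the one of Evens, Lu \& Weinstein.
We close with the example of $\mathbb{CP}^1\times\mathbb{CP}^1$.

\section{Koszul-Brylinski double complex}\label{sec:double}

Let $(X,\pi)$ be a holomorphic Poisson manifold of complex dimension $n$.
We write $\Omega^p_X$ for the sheaf of holomorphic $p$-forms and $A^{p,q}$ for the space of smooth $(p,q)$-forms on $X$.
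In a holomorphic chart, set $\pi^{ab}=\{z_a,z_b\}$ and let $\iota_a$ be the contraction with $\partial/\partial z_a$.
The contraction with $\pi$ and the Koszul-Brylinski operator are
\[
\iota_\pi=\tfrac12\sum_{a,b}\pi^{ab}\,\iota_b\iota_a,
\qquad
\delpi=\iota_\pi\partial-\partial\iota_\pi .
\]
One has $\delpi^2=0$ on holomorphic forms~\cite{Koszul,Brylinski}.
The Koszul-Brylinski homology $H_k(X,\pi)$ is the hypercohomology, in degree $2n-k$, of
\[
0\to\Omega^n_X\xrightarrow{\delpi}\Omega^{n-1}_X\xrightarrow{\delpi}\cdots\xrightarrow{\delpi}\Omega^0_X\to0 ,
\]
where $\Omega^p_X$ is placed in degree $n-p$.
(Some authors exchange $k$ and $2n-k$. This does not affect the duality theorem.)
Put
\[
C_k=\bigoplus_{p-q=k-n}A^{p,q},
\qquad
D=\delbar+\delpi:C_k\to C_{k-1}.
\]
The following is~\cite[Theorem~5.1]{Stienon}, up to the signs of the arrows.
We include the direct argument, as in~\cite{CCYY,Meng}.

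\begin{prop}\label{prop:resolution}
We have $D^2=0$ and $H_k(X,\pi)\cong H_k(C,D)$.
\end{prop}

\begin{proof}
As $\pi$ is holomorphic, $\delbar$ commutes with $\iota_\pi$, and hence anticommutes with $\delpi$.
In a chart, $\delpi^2(f\,dz_I\wedge d\bar z_J)=\delpi^2(f\,dz_I)\wedge d\bar z_J$.
The value of this form at a point depends only on the derivatives of $f$ of order at most two in the variables $z$.
We may therefore replace $f$ by a holomorphic polynomial, and so $\delpi^2=0$ on smooth forms.
Thus the sheaves of smooth $(p,q)$-forms make up a bounded double complex.
By the Dolbeault lemma, its $p$-th column is a fine resolution of $\Omega^p_X$.
The global sections of its total complex therefore compute the hypercohomology.
\end{proof}

Since $\delbar$ preserves $p$ and $\delpi$ lowers it by one, the spaces $F_p=\bigoplus_{r\le p}A^{r,\bullet}$ are subcomplexes of $C$, and
\begin{equation}\label{eq:filtration}
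0=F_{-1}\subset F_0\subset\cdots\subset F_n=C,
\qquad
F_p/F_{p-1}=(A^{p,\bullet},\delbar).
\end{equation}

\section{Evens-Lu-Weinstein duality}\label{sec:duality}

In this section $X$ is compact. We recall the classical result on which the proof rests.

\begin{thm}[\cite{CartanSerre}, {\cite[Th\'eor\`eme~4]{Serre}}]\label{thm:serre}
The Dolbeault cohomology groups $H^{p,q}(X)$ of a compact complex manifold of dimension $n$ are finite dimensional, and $([\alpha],[\beta])\mapsto\int_X\alpha\wedge\beta$ is a nondegenerate pairing between $H^{p,q}(X)$ and $H^{n-p,n-q}(X)$.
\end{thm}

The integral of a form will always mean the integral of its component of degree $2n$, which we indicate by the superscript ``top''.
Define a bilinear form on $C$ by
\begin{equation}\label{eq:pairing}
\pair{\alpha}{\beta}=(-1)^p\int_X\alpha\wedge\beta,
\qquad\alpha\in A^{p,q},\ \beta\in C .
\end{equation}
It pairs $A^{p,q}$ only with $A^{n-p,n-q}$, and hence $C_k$ only with $C_{2n-k}$.

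\begin{lem}\label{lem:parts}
For $\alpha\in A^{p,q}$ and $\beta\in C$, we have $\pair{D\alpha}{\beta}=(-1)^{p+q+1}\pair{\alpha}{D\beta}$.
\end{lem}

\begin{proof}
Let $m=p+q$. Since $\iota_a(\alpha\wedge\beta)$ has no component of degree $2n$,
\begin{equation}\label{eq:contraction}
(\iota_a\alpha\wedge\beta)^\tp=(-1)^{m+1}(\alpha\wedge\iota_a\beta)^\tp .
\end{equation}
Applying this twice gives $\int_X\iota_\pi\alpha\wedge\beta=\int_X\alpha\wedge\iota_\pi\beta$.
By Stokes' theorem,
\[
\int_X\partial\alpha\wedge\beta=(-1)^{m+1}\int_X\alpha\wedge\partial\beta,
\qquad
\int_X\delbar\alpha\wedge\beta=(-1)^{m+1}\int_X\alpha\wedge\delbar\beta .
\]
Hence
\[
\int_X\delpi\alpha\wedge\beta
=(-1)^{m+1}\int_X\alpha\wedge(\partial\iota_\pi-\iota_\pi\partial)\beta
=(-1)^{m}\int_X\alpha\wedge\delpi\beta .
\]
As $\delpi$ lowers $p$ by one while $\delbar$ preserves it, the factor $(-1)^p$ in~\eqref{eq:pairing} makes the signs for these two operators agree.
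\end{proof}

\begin{thm}\label{thm:main}
For every compact holomorphic Poisson manifold $(X,\pi)$ of dimension $n$, the spaces $H_k(X,\pi)$ are finite dimensional, and~\eqref{eq:pairing} induces a nondegenerate pairing
\[
H_k(X,\pi)\otimes H_{2n-k}(X,\pi)\to\CC .
\]
\end{thm}

\begin{proof}
For a subquotient complex $V$ of $C$, let $V^\vee$ be its algebraic dual: $V^\vee_k=\Hom_\CC(V_{2n-k},\CC)$, with differential $\lambda\mapsto(-1)^{n+k+1}\lambda\circ D$ on $V^\vee_k$.
Dualizing vector spaces is exact, so $H_k(V^\vee)=H_{2n-k}(V)^*$.

Since $p+q\equiv n+k \pmod 2$ on $C_k$, Lemma~\ref{lem:parts} says that $\alpha\mapsto\pair{\alpha}{\cdot\,}$ is a chain map $C\to C^\vee$.
For reasons of degree, $\pair{F_p}{F_{n-p-1}}=0$.
So this map restricts to chain maps $\Phi_p:F_p\to(C/F_{n-p-1})^\vee$.
For $0\le p\le n$, they fit into a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> F_{p-1} @>>> F_p @>>> A^{p,\bullet} @>>> 0\\
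@. @VV{\Phi_{p-1}}V @VV{\Phi_p}V @VVV @.\\
0 @>>> (C/F_{n-p})^\vee @>>> (C/F_{n-p-1})^\vee @>>> (A^{n-p,\bullet})^\vee @>>> 0.
\end{CD}
\]
By~\eqref{eq:filtration}, the right vertical arrow induces in homology $(-1)^p$ times the maps $H^{p,q}(X)\to H^{n-p,n-q}(X)^*$ of Theorem~\ref{thm:serre}, which are isomorphisms.
The source and target of $\Phi_{-1}$ are zero.
By the five lemma and induction on $p$, every $\Phi_p$ induces an isomorphism in homology, and the top row shows that every $F_p$ has finite dimensional homology.
For $p=n$, this is the theorem.
\end{proof}

\begin{rmk}
In~\cite{Stienon}, the pairing is written $\int_X(\zeta\wedge\eta)^\tp$, without a sign.
Multiplication by $(-1)^p$ on $A^{p,q}$ is an isomorphism from $(C,\delbar+\delpi)$ to $(C,\delbar-\delpi)$, so both complexes compute $H_*(X,\pi)$.
If $\zeta$ is taken to be a cycle of the second complex and $\eta$ a cycle of the first, then~\eqref{eq:pairing} becomes exactly that unsigned formula.
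\end{rmk}

\section{Lie algebroid cohomology}\label{sec:algebroid}

We now compare $C$ and its pairing with the Lie algebroid constructions of~\cite{Stienon}.
Compactness is needed only when we integrate.
In a chart, write $e_a=\partial/\partial z_a$, let $\partial_a$ denote differentiation of coefficients with respect to $z_a$, and set $\omega=dz_1\wedge\cdots\wedge dz_n$.

The complex Lie algebroid $B=T^{0,1}_X\bowtie(T^{1,0}_X)^*_\pi$ of~\cite{LSX} has the local frame $(\partial/\partial\bar z_j,\,dz_a)$.
Its anchor fixes $\partial/\partial\bar z_j$ and sends $dz_a$ to $X_a=\sum_b\pi^{ab}e_b$.
The only nonzero brackets in this frame are $[dz_a,dz_b]=d\pi^{ab}$.
In the dual frame $(d\bar z_j,\,e_a)$, the differential $d_B$ of $\Gamma(\wedge B^*)$ is thus given by
\begin{equation}\label{eq:dB}
\begin{gathered}
d_Bf=\delbar f+\sum_{a,b}\pi^{ab}(\partial_bf)\,e_a,
\qquad
d_B(d\bar z_j)=0,\\
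d_Be_j=-\tfrac12\sum_{a,b}(\partial_j\pi^{ab})\,e_a\wedge e_b .
\end{gathered}
\end{equation}
The line bundle $K=\wedge^n(T^{1,0}_X)^*$ is a $B$-module, with $\nabla_{\partial/\partial\bar z_j}\omega=0$ and $\nabla_{dz_a}\omega=L_{X_a}\omega=\sum_b(\partial_b\pi^{ab})\,\omega$.
So $H^*(B,K)$ is the cohomology of $\Gamma(\wedge B^*\otimes K)$ for the differential
\[
d^\nabla(\xi\otimes\omega)=\big(d_B\xi+(-1)^{\deg\xi}\,\xi\wedge\nu\big)\otimes\omega,
\qquad
\nu=\sum_{a,b}(\partial_b\pi^{ab})\,e_a .
\]

Following the Clifford module point of view of~\cite[\S4.1]{CSX}, we let $B^*$ act on differential forms.
A $(0,1)$-form acts by exterior multiplication, and a $(1,0)$-vector $u$ acts by $-\iota_u$.
These operators anticommute, so they extend to an action $(\xi,\alpha)\mapsto\xi\cdot\alpha$ of $\wedge B^*$.
The map
\[
\tau:\Gamma(\wedge^mB^*\otimes K)\to C_{2n-m},
\qquad
\xi\otimes\omega\mapsto\xi\cdot\omega,
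\]
is bijective, since it comes from a bundle map taking the coordinate frame to the coordinate frame, up to signs.

\begin{prop}\label{prop:tau}
We have $D\circ\tau=\tau\circ d^\nabla$. In particular, $\tau$ induces an isomorphism $H^m(B,K)\cong H_{2n-m}(X,\pi)$.
\end{prop}

\begin{proof}
We work in a chart, with graded commutators.
First, $[D,\xi\cdot{}]=(d_B\xi)\cdot{}$ for every $\xi$.
Indeed, both sides obey the Leibniz rule in $\xi$, so it suffices to compare~\eqref{eq:dB} with
\begin{align*}
[D,f]&=\delbar f\wedge{}+[\iota_\pi,\partial f\wedge{}]
=\delbar f\wedge{}-\sum_{a,b}\pi^{ab}(\partial_bf)\,\iota_a,\\
[D,d\bar z_j\wedge{}]&=0,\\
[D,-\iota_j]&=-[\iota_\pi,[\partial,\iota_j]]=-[\iota_\pi,\partial_j]
=-\tfrac12\sum_{a,b}(\partial_j\pi^{ab})\,\iota_a\iota_b .
\end{align*}
Next, from $dz_c\wedge\iota_b\iota_a\omega=\delta_{bc}\,\iota_a\omega-\delta_{ac}\,\iota_b\omega$ we get
\[
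D\omega=-\partial\iota_\pi\omega=-\sum_{a,b}(\partial_b\pi^{ab})\,\iota_a\omega=\nu\cdot\omega .
\]
Therefore $D(\xi\cdot\omega)=(d_B\xi)\cdot\omega+(-1)^{\deg\xi}(\xi\wedge\nu)\cdot\omega$.
\end{proof}

The duality module $Q_B=\wedge^{2n}B\otimes\wedge^{2n}T^*_\CC X$ of~\cite{ELW} is identified with $K\otimes K$ by the chart-independent map
\[
\omega\otimes\omega\mapsto
\Big(\frac{\partial}{\partial\bar z_1}\wedge\cdots\wedge\frac{\partial}{\partial\bar z_n}\wedge dz_1\wedge\cdots\wedge dz_n\Big)\otimes(\omega\wedge\bar\omega).
\]
This respects the $B$-actions: on either side, $\partial/\partial\bar z_j$ kills both displayed factors and $dz_a$ multiplies each of them by $\sum_b\partial_b\pi^{ab}$.
The Evens-Lu-Weinstein pairing of two cochains, written locally as $\xi\otimes\omega$ and $\xi'\otimes\omega$ with $\deg\xi=m$ and $\deg\xi'=2n-m$, is by definition the integral of $g\,\omega\wedge\bar\omega$, where
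\[
\xi\wedge\xi'=g\;d\bar z_1\wedge\cdots\wedge d\bar z_n\wedge e_1\wedge\cdots\wedge e_n .
\]

\begin{prop}\label{prop:ELW}
For compact $X$, the map $\tau$ carries the Evens-Lu-Weinstein pairing to~\eqref{eq:pairing}, up to a sign depending only on $n$ and $m$.
\end{prop}

\begin{proof}
For $\alpha$ of type $(p,q)$, let $P(\alpha,\beta)=(-1)^p(\alpha\wedge\beta)^\tp$ be the integrand of~\eqref{eq:pairing}. Then
\[
P(\theta\cdot\alpha,\beta)=(-1)^{p+q}P(\alpha,\theta\cdot\beta),\qquad\theta\in B^* .
\]
This is graded commutativity when $\theta=d\bar z_j$, and it follows from~\eqref{eq:contraction} when $\theta=e_a$.
Moving the $m$ factors of each monomial of $\xi$ across one at a time, we obtain
\[
P(\xi\cdot\omega,\xi'\cdot\omega)=(-1)^{nm}P\big(\omega,(\xi\wedge\xi')\cdot\omega\big).
\]
Finally, $(\xi\wedge\xi')\cdot\omega=\pm g\,\bar\omega$, with a sign depending only on $n$.
\end{proof}

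Together with Theorem~\ref{thm:main}, these two propositions give the duality in its Lie algebroid form.

\begin{cor}
For compact $X$, the Evens-Lu-Weinstein pairing
\[
H^m(B,K)\otimes H^{2n-m}(B,K)\to\CC
\]
is nondegenerate.
\end{cor}

\section{Examples}

The filtration also gives the computation of~\cite[\S7]{Stienon}.
The argument is the one applied to flag manifolds in~\cite[\S4.1]{Meng}.

\begin{prop}
Let $X$ be compact, with $H^{p,q}(X)=0$ whenever $p\neq q$.
For every holomorphic Poisson structure $\pi$ on $X$, we have $H_k(X,\pi)=0$ for $k\ne n$, and $\dim H_n(X,\pi)=\sum_p\dim H^{p,p}(X)$.
\end{prop}

\begin{proof}
The homology of $F_p/F_{p-1}$ is $H^{p,p}(X)$, placed in degree $n$.
By induction on $p$, the homology of $F_p$ is concentrated in degree $n$, where it is an extension of $H^{p,p}(X)$ by $H_n(F_{p-1})$.
\end{proof}

For $X=\mathbb{CP}^1\times\mathbb{CP}^1$, the nonzero Hodge numbers are $h^{0,0}=h^{2,2}=1$ and $h^{1,1}=2$.
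Hence $H_2(X,\pi)\cong\CC^4$ and all other groups vanish, whatever $\pi$ is.

\end{document}
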